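\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Smoothable cones over general points and hyperplane sections of curves}
\author{Claude}
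\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cone over $r$ general points of $\PP^{n-1}$ is smoothable if and only if these points are a hyperplane section of a smooth projectively normal curve. This completes the classification of smoothable unions of general lines through the origin of $\CC^n$ for all $n\geq 6$, and leaves $21$ explicit cases for $n=4,5$. The proof rests on a criterion, valid in every dimension, under which a general smoothable cone has a smoothing of negative weight. The same method gives a non-smoothable graded Gorenstein scheme of length $138$ in $\Aff^4$.
\end{abstract}
{\small\textbf{MSC classes:} primary: 14B07, 14H20, secondary: 14C05, 14H50, 32S30.}

\section{Introduction}

In this paper we compare three questions about a general finite subset of projective space:
\begin{itemize}
\item whether the cone over it is a smoothable curve singularity,
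\item whether it is a hyperplane section of a smooth projectively normal curve,
\item whether $H^1(N_C(-1))$ vanishes for some curve $C$ of the matching degree and genus.
\end{itemize}
We work over $\CC$. For $r>n$ put
\[
 H(\ell)=\min\left\{r,\binom{n-1+\ell}{\ell}\right\},\qquad
 g(n,r)=\sum_{\ell\geq 1}\bigl(r-H(\ell)\bigr).
\]
Thus $H$ is the Hilbert function of $r$ general points of $\PP^{n-1}$. The affine cone over such points is a union of $r$ lines in $\CC^n$, traditionally denoted by $L^n_r$. Our main result is the following.

\begin{thm}\label{thm:main}
For $r>n\geq 4$ the following conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{it:general} the cone over a general set of $r$ points of $\PP^{n-1}$ is smoothable,
\item\label{it:all} the cone over every set of $r$ points of $\PP^{n-1}$ with Hilbert function $H$ is smoothable,
\item\label{it:section} a general set of $r$ points of $\PP^{n-1}$ is a hyperplane section of a smooth projectively normal curve in $\PP^n$,
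\item\label{it:normal} there is a smooth connected curve $C\subset\PP^n$ of degree $r$ and genus $g(n,r)$ with $H^1(N_C(-1))=0$.
\end{enumerate}
These conditions imply that
\begin{equation}\label{eq:bound}
 (n-3)\,g(n,r)\leq 2r-4 .
\end{equation}
\end{thm}

\begin{corollary}\label{cor:list}
Let $r>n\geq 6$. The general $L^n_r$ is smoothable exactly in the following cases:
\[
 r\leq n+2;\qquad r=n+3\ \text{ and }\ n\leq 11;\qquad (n,r)\in\{(6,11),\ (6,13),\ (6,14),\ (7,12)\}.
\]
The general $L^5_r$ is smoothable for $r\leq 15$ and is not smoothable for any $r\geq 19$. The general $L^4_r$ is smoothable for $r\leq 12$ and is not smoothable for any $r\geq 31$.
\end{corollary}

Reduced curves in $\CC^3$ are always smoothable. Hence the only pairs not covered are $n=4$ with $13\leq r\leq 30$ and $n=5$ with $16\leq r\leq 18$. We do not decide these $21$ cases. Theorem~\ref{thm:main} reduces each of them to the existence of a single projective curve as in~\ref{it:normal}.

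Mumford~\cite{Mu} discovered that curve singularities need not be smoothable, and Pinkham~\cite{Pi} found examples among unions of lines. His work raises the following problem.

\begin{problem}\label{prob}
For which pairs $(n,r)$ is the general $L^n_r$ smoothable?
\end{problem}

For $r\leq\binom{n+1}{2}$ the cone has no deformations of positive weight, so Pinkham's theory turns the problem into a projective one. In this range it was solved by Pinkham~\cite{Pi} and Stevens~\cite{St89,St26} with the help of the Gale transform. We recall their answer in Theorem~\ref{thm:known}. Greuel~\cite{Gr} obtained non-smoothability in further ranges, by comparing the number of moduli of the points with Deligne's formula for the dimension of a smoothing component. Recent accounts are given in~\cite{St26} and~\cite[Remark~3.14]{Bo}. The new part of Corollary~\ref{cor:list} is that non-smoothability holds for \emph{every} $r$ beyond the stated bounds.

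For large $r$ neither of the usual arguments applies. With $n$ fixed, the number of moduli grows linearly in $r$, while Deligne's number grows faster. Also, the negative part of $T^1$ need not vanish: for $r=\binom{n-1+k}{k}$ its piece of degree $-1$ has dimension $(n-1)r-n$. One may instead count parameters in the larger family of curves with $r$ smooth branches which are not required to be straight. To our knowledge, the bounds in Corollary~\ref{cor:list} first arise in this way in the work of Stevens~\cite{St26}. Such a count concerns the general member of the larger family. The cones are special members, and a non-smoothable singularity can specialise to a smoothable one.

We close this gap by showing that a smoothing of a general cone survives when the parameters of the family are replaced by \emph{functions on the ambient space} (Theorem~\ref{thm:subst}). Consequently the smoothable locus extends in all directions of the submodule of $T^1$ generated by the Kodaira--Spencer classes of the family. If this submodule contains everything of non-negative degree, then these directions can be used to cancel all terms of non-negative weight in the smoothing (Theorem~\ref{thm:negative}). Some hypothesis of this kind is needed, since quasi-homogeneous singularities can be smoothable without being negatively smoothable, see~\cite{St26}. Our tools are Pinkham's equivariant versal deformation and Hironaka's theorem on Thom's condition. For complete intersections, a related use of the module structure of $T^1$ appears in the theory of topological triviality, see~\cite{Da}.

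The method also applies to finite schemes. The Gorenstein locus of $\Hilb_d(\Aff^4)$ is known to be reducible for $d\geq 140$, by Iarrobino's count of compressed algebras~\cite{Ia}, \cite[Section~6]{BB}, and this is the bound recorded in~\cite[Section~2.1]{Je}. In Corollary~\ref{cor:138} we lower it to $138$, with a graded example.

Section~\ref{sec:prelims} collects the results on deformations that we use. Section~\ref{sec:smoothings} contains the two general theorems and, in Subsection~\ref{ssec:finite}, the application to finite schemes. In Section~\ref{sec:points} we specialise to cones over points and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:list}.

\section{Preliminaries}\label{sec:prelims}

Let $S=\CC[x_1,\ldots,x_n]$ with the standard grading, and let $\Delta$ be a small disc with coordinate $t$. An isolated singularity is \emph{smoothable} if it is the central fibre of a flat family over $\Delta$ whose other fibres are smooth. The word \emph{general} refers to the Zariski topology.

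\begin{defn}
A \emph{cone} is a Cohen--Macaulay scheme $X=\Spec S/I$, with $I$ homogeneous, whose singular locus is $\{0\}$. A \emph{family of cones} is a closed subscheme $\cX\subset\Aff^n\times B$, defined by equations homogeneous in $x$ and flat over a smooth connected variety $B$, whose fibres $X_b=\Spec S/I_b$ are cones.
\end{defn}

We allow cones of dimension zero. The embedded first order deformations of a cone $X$ form the graded module $\Hom(I,\OO_X)$. Its quotient by the submodule generated by the $\partial/\partial x_i$ is the finite dimensional space $T^1_X$. A family of cones has Kodaira--Spencer maps $\kappa_b\colon T_bB\to\Hom(I_b,\OO_{X_b})_0$. We write
\[
 M_b=\OO_{X_b}\cdot\kappa_b(T_bB)\ \subset\ \Hom(I_b,\OO_{X_b})_{\geq 0}
\]
for the submodule generated by the image.

\subsection{Versal deformations}\label{ssec:versal}

An isolated singularity has an analytic miniversal deformation $\cV\to D$, and versality is an open condition, see~\cite[Section~II.1]{GLS}. We choose a representative which is versal at all its points and whose non-smooth locus is finite over $D$. The image $\Sigma\subset D$ of this locus is a closed analytic set. Let $E$ be the closure of $D\setminus\Sigma$, which is a union of irreducible components of $D_{\mathrm{red}}$. If a fibre $\cV_d$ has exactly one singular point, then this singularity is smoothable if and only if $d\in E$.

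\begin{lem}\label{lem:closed}
In a family of cones of dimension at most one, the set of $b\in B$ with $X_b$ smoothable is Zariski closed.
\end{lem}
\begin{proof}
In dimension zero this set is the preimage of the smoothable component of the Hilbert scheme of points. In dimension one, the closures $\overline{X}_b\subset\PP^n$ form a flat family of reduced curves, singular only at the origin. Re-embed them by a Veronese map of high degree, so that $H^1(\OO(1))=0$. Then $X_b$ is smoothable if and only if $\overline{X}_b$ is a limit of smooth curves in the Hilbert scheme~\cite[Proposition~29.9]{Ha}, and this is a closed condition.
\end{proof}

For a cone $X$, choose homogeneous $\varphi_1,\ldots,\varphi_\tau\in\Hom(I,\OO_X)$, of degrees $\ell_1,\ldots,\ell_\tau$, whose classes form a basis of $T^1_X$. Let $u_1,\ldots,u_\tau$ be the dual coordinates, and give $u_i$ the degree $-\ell_i$.

\begin{thm}[Pinkham {\cite[Sections~2 and~4]{Pi}}]\label{thm:pinkham}
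The singularity $(X,0)$ has a formal miniversal deformation over a ring $\Lambda=\CC[[u]]/\mathfrak{a}$ such that the generators of $\mathfrak{a}$ and the equations of the family are homogeneous in $(x,u)$.
\end{thm}

Setting $u_i=0$ whenever $\ell_i\geq 0$ leaves only variables of positive degree, so all the equations become polynomials. We obtain a finitely generated positively graded ring $\Lambda^-$ and a flat graded family
\[
 \cV^-\subset\Aff^n\times\Spec\Lambda^-
\]
with central fibre $X$. This is the \emph{part of negative weight} of the miniversal deformation.

\subsection{Thom's condition}

We use the following consequence of the existence of Thom stratifications for maps to a curve.

\begin{thm}[Hironaka {\cite[Section~5]{Hi}}]\label{thm:thom}
Let $Y$ be a locally closed analytic subset of $\CC^N$ and let $f\colon Y\to\CC$ be holomorphic. Assume that $Y^\circ=Y\setminus f^{-1}(0)$ is smooth and dense in $Y$, and that $f$ is a submersion on $Y^\circ$. Let $L\subset f^{-1}(0)$ be a complex submanifold. Then the following holds for all $p$ in a dense open subset of $L$: if $y_i\in Y^\circ$ converge to $p$, and the tangent spaces at $y_i$ to the level sets of $f$ converge to a linear space $T$, then $T\supset T_pL$.
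\end{thm}

\section{Smoothings of general cones}\label{sec:smoothings}

\subsection{Substituting functions for parameters}

We first show that, near a suitable point of the base, the fibres of a family of smoothable cones can be smoothed simultaneously.

\begin{prop}\label{prop:simult}
Let $\cX\to B$ be a family of cones, all of them smoothable. Every non-empty Euclidean open subset of $B$ contains a point $b$ for which there is a germ $\cY\subset\CC^n\times B\times\Delta$ at $p=(0,b,0)$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item\label{it:flat} $\cY$ is flat over $B\times\Delta$, and its restriction to $t=0$ is the germ of $\cX$,
\item\label{it:smooth} the map $\cY\to B\times\Delta$ is smooth at all points with $t\neq 0$,
\item\label{it:thom} if $y_i\in\cY$ converge to $p$, if $t(y_i)\neq 0$, and if the tangent spaces at $y_i$ to the level sets of $t$ on $\cY$ converge to $T$, then $T\supset 0\oplus T_bB\oplus 0$.
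\end{enumerate}
\end{prop}
\begin{proof}
Take a point $b_0$ of the given open set, and use the notation of Subsection~\ref{ssec:versal} for the singularity $(X_{b_0},0)$. Near $(0,b_0)$ the family $\cX$ is induced by a map $\psi\colon U\to D$, where $U$ is a small neighbourhood of $b_0$. The non-smooth locus of $\cV$ is finite over $D$. Hence, after shrinking $U$, the only singularity of $\cV_{\psi(b)}$ is $(X_b,0)$ for every $b\in U$. By assumption $\psi(U)\subset E\cap\Sigma$.

Let $G\subset U\times E$ be the graph of $\psi$. It lies in the nowhere dense analytic set $G'=U\times(E\cap\Sigma)$. By resolution of singularities there is a proper surjective map $\pi\colon Z\to U\times E$ from a manifold, such that $\pi^{-1}(G)\subset\pi^{-1}(G')$ are normal crossing divisors. The map $\pi^{-1}(G)\to U$ is surjective. By Sard's theorem it is generically a submersion on some irreducible component $P$ of $\pi^{-1}(G)$. Choose a smooth point $z$ of $\pi^{-1}(G')$ which lies on $P$ and at which $P\to U$ is a submersion. Let $b\in U$ be its image.

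There are local coordinates $(\beta,t,w)$ on $Z$, centred at $z$, such that $\beta$ is pulled back from a coordinate system on $U$ and $P=\{t=0\}$. Restricting $Z\to E$ to $w=0$, we get a map $\Psi\colon U'\times\Delta\to D$, where $U'$ is a neighbourhood of $b$, with
\[
 \Psi(\beta,0)=\psi(\beta)\qquad\text{and}\qquad\Psi(\beta,t)\notin\Sigma\ \text{ for } t\neq 0.
\]
Let $\cY$ be the pull-back of $\cV$ by $\Psi$. Lifting the functions $x_1,\ldots,x_n$ from $\cX$ to $\cY$ embeds its germ at $p$ in $\CC^n\times B\times\Delta$. This germ satisfies~\ref{it:flat} and~\ref{it:smooth}.

These two properties persist when $b$ is moved slightly. They allow us to apply Theorem~\ref{thm:thom} to the function $t$ on $\cY$ and to $L=\{0\}\times U'\times\{0\}$. After such a move, \ref{it:thom} holds as well.
\end{proof}

\begin{thm}\label{thm:subst}
Let $\cX\to B$ be a family of cones, all of them smoothable, and let $b$ be as in Proposition~\ref{prop:simult}. For any $\varphi_1,\ldots,\varphi_m\in M_b$ there is a germ $\cW\subset\CC^n\times\CC^m\times\Delta$ at the origin, with coordinates $(x,s,t)$, such that:
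\begin{enumerate}
\item\label{it:W1} $\cW$ is flat over $\CC^m\times\Delta$, with central fibre $(X_b,0)$,
\item\label{it:W2} the Kodaira--Spencer class of $\partial/\partial s_j$ is $\varphi_j$,
\item\label{it:W3} the map $\cW\to\CC^m\times\Delta$ is smooth at all points with $t\neq 0$,
\item\label{it:W4} if $\dim X_b=0$, then all fibres over $t=0$ are supported at $x=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose coordinates $\beta=(\beta_1,\ldots,\beta_k)$ on $B$ centred at $b$, and write
\[
 \varphi_j=\sum_{i=1}^k a_{ji}\,\kappa_b(\partial/\partial\beta_i),\qquad a_{ji}\in S.
\]
Regard $a_j=(a_{j1},\ldots,a_{jk})$ as a map $\CC^n\to\CC^k$. Define $\cW$ by the equations
\[
 F\Bigl(x,\ \sum_j s_ja_j(x),\ t\Bigr)=0,
\]
where $F(x,\beta,t)$ runs over the equations of $\cY$. Equivalently, $\cW$ is the subspace of $\cY\times\CC^m$ cut out by the $k$ components of
\[
 h_s(x,\beta)=\beta-\sum_j s_ja_j(x).
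\]

Modulo $s$ we have $h_s=\beta$, and $(\beta,t)$ is a regular sequence on $\cY$ by~\ref{it:flat}. Thus $(s,h_s,t)$ is a regular sequence in the local ring of $\cY\times\CC^m$. Permuting it, we see that $(s,t)$ is a regular sequence on $\cW$, with quotient $\OO_{X_b,0}$. This proves~\ref{it:W1}. Assertion~\ref{it:W2} follows from the chain rule. Assertion~\ref{it:W4} holds because in dimension zero $\cX$ is supported on $\{0\}\times B$.

It remains to prove~\ref{it:W3}. For $t\neq 0$ the level set $\cY_t$ is a manifold by~\ref{it:smooth}, and the fibre of $\cW$ over $(s,t)$ is the zero scheme of $h_s\colon\cY_t\to\CC^k$. It is enough to show that $dh_s$ is surjective on $T_y\cY_t$ whenever $(y,s)$ is close to $(p,0)$ and $t=t(y)\neq 0$. Suppose this fails along a sequence converging to $(p,0)$. Passing to a subsequence, we may assume that the spaces $T_y\cY_t$ converge to some $T$. The differentials $dh_s$ converge to $d\beta$, so $d\beta$ is not surjective on $T$. This contradicts~\ref{it:thom}.
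\end{proof}

\subsection{Smoothings of negative weight}

In Theorem~\ref{thm:subst} the fibres with $t\neq 0$ are smooth for \emph{all} small $s$. We are therefore free to choose $s$ as a function of $t$.

\begin{thm}\label{thm:negative}
Let $\cX\to B$ be a family of cones, all of them smoothable. Assume that $M_b$ surjects onto $(T^1_{X_b})_{\geq 0}$ for every $b$. Then for $b$ in a Euclidean dense subset of $B$ there is a graded quotient $R$ of $S[x_0]$, where $\deg x_0=1$, such that $x_0$ is a non-zero-divisor on $R$,
\[
 R/x_0R=S/I_b,\qquad\text{and}\qquad\Spec R/(x_0-1)R\ \text{ is smooth}.
\]
\end{thm}
\begin{proof}
Let $b$ be as in Proposition~\ref{prop:simult}, and put $X=X_b$ and $e=\dim X$. Choose $\varphi_1,\ldots,\varphi_\tau$ as for Theorem~\ref{thm:pinkham}, so that those of non-negative degree are $\varphi_1,\ldots,\varphi_m$ and lie in $M_b$. Let $\cW$ be the family associated to $\varphi_1,\ldots,\varphi_m$ by Theorem~\ref{thm:subst}. Its completion is induced by a local homomorphism $\chi\colon\Lambda\to\CC[[s,t]]$, whose linear part is given by the Kodaira--Spencer map. Hence
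\[
 \chi(u_i)\equiv s_i \mod (t)+(s)^2\qquad\text{for } i\leq m.
\]
By the formal implicit function theorem there are $s_1(t),\ldots,s_m(t)\in t\CC[[t]]$ such that $\chi(u_i)(s(t),t)=0$ for all $i\leq m$. The restriction of $\cW$ to the formal arc $s=s(t)$ is therefore induced from $\cV^-$ by a homomorphism $\Lambda^-\to\CC[[t]]$, which sends all $u_i$ into $(t)$.

We claim that $\cV^-$ has a smooth fibre. Its fibres have pure dimension $e$. Indeed, this holds near the origin because $X$ is Cohen--Macaulay, and then everywhere by the $\CC^*$-action. So the non-smooth locus of $\cV^-$ is $\Spec Q$, where $Q$ is the quotient of its coordinate ring by the $e$-th Fitting ideal of the module of relative differentials. The ring $Q$ is positively graded, and $Q/(u)Q$ has finite length because $X$ has an isolated singularity. By the graded Nakayama lemma, $Q$ is a finite $\Lambda^-$-module.

Suppose that the support of this module is all of $\Spec\Lambda^-$. Then $Q'=Q\otimes_{\Lambda^-}\CC[[t]]$ is a finite $\CC[[t]]$-module with full support, so $t$ is not nilpotent in $Q'$. On the other hand, $Q'/tQ'$ is supported at the origin, so $Q'$ is a complete local ring. Fitting ideals commute with base change and completion. Hence
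\[
 Q'\cong\widehat{\OO}_{\cW,0}\big/\bigl(\mathcal{J}+(s-s(t))\bigr),
\]
where $\mathcal{J}$ is the $e$-th Fitting ideal of the relative differentials of $\cW$. By assertion~\ref{it:W3} of Theorem~\ref{thm:subst} and the Nullstellensatz, $\mathcal{J}$ contains a power of $t$. This contradiction proves the claim.

Let $c=(c_i)$ be a closed point of $\Spec\Lambda^-$ over which the fibre is smooth. The pull-back of $\cV^-$ by the graded homomorphism $\Lambda^-\to\CC[x_0]$, $u_i\mapsto c_ix_0^{-\ell_i}$, is the required $\Spec R$.
\end{proof}

\subsection{Finite Gorenstein schemes}\label{ssec:finite}

This subsection is not needed for Theorem~\ref{thm:main}. Let $S$ act by differentiation, written $\circ$, on a polynomial ring $P$ in $n$ variables. A form $F\in P$ defines the finite graded Gorenstein algebra $A_F=S/\Ann(F)\cong S\circ F$.

\begin{prop}\label{prop:forms}
Let $(F_b)_{b\in B}$ be an algebraic family of forms of a fixed positive degree, with $B$ smooth and connected. Assume that the algebras $A_{F_b}$ have constant Hilbert function and length $d$. Let $V_b\subset P$ be the $S$-submodule generated by $F_b$ and by its derivatives $\partial_vF_b$ along the vectors $v\in T_bB$. If
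\[
 \dim V_b\geq (n+1)d-n\qquad\text{for all } b,
\]
then $A_{F_b}$ is not smoothable for general $b$.
\end{prop}
\begin{proof}
The schemes $\Spec A_{F_b}$ form a family of cones. Write $F=F_b$ and $I=I_b$. A polynomial $G$ with $I\circ G\subset S\circ F$ defines $\theta(G)\in\Hom(I,A_F)$ by the rule $\theta(G)(f)\circ F=-f\circ G$. The map $\theta$ is $S$-linear, and its kernel is $S\circ F$ by Macaulay duality. Differentiating the identity $I_b\circ F_b=0$ gives $\kappa_b(v)=\theta(\partial_vF_b)$. Hence $M_b\cong V_b/(S\circ F)$, and $m=\dim M_b\geq nd-n$.

If the conclusion fails, then all $A_{F_b}$ are smoothable by Lemma~\ref{lem:closed}. Apply Theorem~\ref{thm:subst} to a basis of $M_b$, and combine the resulting family with translations. We obtain a holomorphic map
\[
 (\CC^n\times\CC^m\times\Delta,0)\to\Hilb_d(\Aff^n).
\]
The points with $t\neq 0$ go to smooth schemes, so the whole image lies in the smoothable component, which is irreducible of dimension $nd$. The restriction to $t=0$ is an immersion, because translations give $n$ independent classes of degree $-1$ and $M_b$ lies in degrees $\geq 0$. The image of this restriction consists of schemes supported at one point, and these form a proper closed subset of the component. Thus $n+m<nd$, a contradiction.
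\end{proof}

\begin{corollary}\label{cor:138}
There is a non-smoothable graded Gorenstein algebra with Hilbert function
\[
 (1,4,10,20,34,34,20,10,4,1).
\]
Consequently, the Gorenstein locus of $\Hilb_d(\Aff^4)$ is reducible for all $d\geq 138$.
\end{corollary}
\begin{proof}
Let $n=4$. A non-zero $q\in S_4$ maps $P_9$ onto $P_5$, so the pairs $(q,F)$ with $F\in P_9$ and $q\circ F=0$ form a vector bundle over $S_4\setminus\{0\}$. The displayed Hilbert function is an upper bound on this bundle, so it is attained on an open subset $B$. To see that $B$ is non-empty, let $F$ be the sum of the ninth powers of $34$ general linear forms. For $i\leq 4$ the map $S_i\to P_{9-i}$ given by $F$ is evaluation at $34$ general points followed by an injection. Hence its rank is $\min\{\dim S_i,34\}$.

Fix $b=(q,F)\in B$. The tangent vectors at $b$ are the pairs $(q',G)$ with $q\circ G=-q'\circ F$. Taking $q'=0$, we see that $V_b$ contains the kernel of $q$ on $P_9$. The kernel of $q$ on $P_i$ is dual to $(S/q)_i$, and $S/q$ has positive depth. So $V_b$ contains the kernel of $q$ on $P_{\leq 9}$, which has dimension $\binom{13}{4}-\binom{9}{4}=589$. Moreover every $q'\in S_4$ occurs in a tangent vector. So $q\circ V_b$ contains $S_{\geq 4}\circ F$, which has dimension $34+34+20+10+4+1=103$. Therefore
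\[
 \dim V_b\geq 692>686=5\cdot 138-4,
\]
and Proposition~\ref{prop:forms} applies. For $d>138$ add disjoint reduced points.
\end{proof}

\section{Cones over general points}\label{sec:points}

Fix $r>n\geq 4$ and identify $\PP^{n-1}$ with the hyperplane $x_0=0$ of $\PP^n$. Let $B\subset(\PP^{n-1})^r$ be the open set of tuples $\Gamma$ of distinct points with Hilbert function $H$. Since the Hilbert function is constant on $B$, the schemes $X_\Gamma=\Spec S/I_\Gamma$ form a family of cones.

\subsection{Normal modules and normal bundles}

The first lemma verifies the hypothesis of Theorem~\ref{thm:negative}.

\begin{lem}\label{lem:generation}
For every $\Gamma\in B$ we have $M_\Gamma=\Hom(I_\Gamma,S/I_\Gamma)_{\geq 0}$.
\end{lem}
\begin{proof}
Let $N_\Gamma$ be the normal bundle of $\Gamma$ in $\PP^{n-1}$. As $S/I_\Gamma$ has positive depth, passing to sheaves gives injections
\[
 \Hom(I_\Gamma,S/I_\Gamma)_\ell\hookrightarrow H^0(N_\Gamma(\ell)).
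\]
For $\ell=0$, the composition with $\kappa_\Gamma$ is the natural isomorphism $T_\Gamma B\cong H^0(N_\Gamma)$. Let $h$ be a linear form vanishing at no point of $\Gamma$. For $\ell\geq 0$, multiplication by $h^\ell$ maps $H^0(N_\Gamma)$ onto $H^0(N_\Gamma(\ell))$. Hence $h^\ell\kappa_\Gamma(T_\Gamma B)$ is all of $\Hom(I_\Gamma,S/I_\Gamma)_\ell$.
\end{proof}

The second lemma is a form of the usual infinitesimal analysis of hyperplane sections, compare~\cite{Pe,La}.

\begin{lem}\label{lem:normal}
Let $C\subset\PP^n$ be a smooth connected curve of degree $r>1$ and genus $g$, which meets $\PP^{n-1}$ transversally in $\Gamma$. The restriction $H^0(N_C)\to H^0(N_C|_\Gamma)$ is surjective if and only if $H^1(N_C(-1))=0$. In this case $(n-3)g\leq 2r-4$.
\end{lem}
\begin{proof}
Consider the exact sequence $0\to N_C(-1)\to N_C\to N_C|_\Gamma\to 0$. If $H^1(N_C(-1))=0$, then the restriction is surjective.

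Conversely, assume that it is surjective. Then $x_0\colon H^1(N_C(-1))\to H^1(N_C)$ is injective. Put $\mathcal{E}=N_C^\vee\otimes\omega_C$. By Serre duality $x_0\colon H^0(\mathcal{E})\to H^0(\mathcal{E}(1))$ is surjective, so every section of $\mathcal{E}(1)$ vanishes on $\Gamma$. Suppose that $H^0(\mathcal{E}(1))\neq 0$, and let $k\leq 1$ be the least integer such that $\mathcal{E}(k)$ has a non-zero section $\sigma$. Take a linear form $h$ vanishing at no point of $\Gamma$. The section $h^{1-k}\sigma$ vanishes on $\Gamma$, hence so does $\sigma$. Then $\sigma/x_0$ is a non-zero section of $\mathcal{E}(k-1)$, a contradiction. Thus $H^1(N_C(-1))=H^0(\mathcal{E}(1))^\vee=0$.

The bundle $N_C(-1)$ has rank $n-1$ and degree $2r+2g-2$, so now
\[
 h^0(N_C(-1))=2r-(n-3)(g-1).
\]
The Euler sequence gives a map $\CC^{n+1}\to H^0(N_C(-1))$. A non-zero vector in its kernel would be a point lying on every tangent line of $C$. The projection from this point would be constant on $C$, and $C$ would be a line. Hence $h^0(N_C(-1))\geq n+1$, which is the stated inequality.
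\end{proof}

\subsection{Hyperplane sections and the classification}

We recall what is known for few points.

\begin{thm}[Pinkham, Stevens]\label{thm:known}
Let $4\leq n<r\leq\binom{n+1}{2}$ and put $g=r-n$. If $g\leq 2$, then the general $L^n_r$ is smoothable. If $g\in\{4,6\}$, then it is smoothable if and only if $n\leq 5$. For all other $g$ it is smoothable if and only if $(g-2)(n-5)\leq 6$.
\end{thm}

See~\cite[Section~11]{Pi}, \cite[Proposition~10]{St89} and, for $g=8$, \cite[Section~3.2]{St26}. For $g\geq 3$, the Gale transform~\cite[Corollary~3.2]{EP} shows that smoothability in this range means that a canonical curve of genus $g$ passes through $r$ general points of $\PP^{g-1}$. The largest such $r$ is $g+5$ for $g=4,6$ and $g+5+\lfloor 6/(g-2)\rfloor$ otherwise; see also~\cite{LV}.

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
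Let $\mathcal{H}$ be the open subset of the Hilbert scheme of $\PP^n$ which parametrises smooth connected curves of degree $r$ and genus $g(n,r)$ transversal to $\PP^{n-1}$. Give it the reduced structure. Intersection with $\PP^{n-1}$ defines a morphism $\rho$ from $\mathcal{H}$ to the smooth irreducible variety of $r$-element subsets of $\PP^{n-1}$. Its differential at $C$ is the composition
\[
 T_C\mathcal{H}\subset H^0(N_C)\to H^0(N_C|_\Gamma)=H^0(N_\Gamma).
\]

Condition~\ref{it:general} implies Condition~\ref{it:all} by Lemma~\ref{lem:closed}, since $B$ is irreducible.

Assume~\ref{it:all}. By Lemma~\ref{lem:generation} and Theorem~\ref{thm:negative}, for a dense set of $\Gamma\in B$ there is a ring $R$ as in that theorem. It is Cohen--Macaulay of dimension two, so $C=\Proj R$ is a connected curve. This curve is smooth where $x_0\neq 0$. It is also smooth along $x_0=0$, because there it has the reduced Cartier divisor $\Gamma$. For $\ell\gg 0$ we have
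\begin{equation}\label{eq:genus}
 \sum_{i=0}^{\ell}H(i)=\ell r+1-g(n,r),
\end{equation}
and the left hand side equals $\dim R_\ell$. Hence $C\in\mathcal{H}$, and $\rho$ is dominant. By generic smoothness its differential is surjective at some point. Lemma~\ref{lem:normal} then gives~\ref{it:normal}.

Assume~\ref{it:normal}. After a change of coordinates we have $C\in\mathcal{H}$. The group $H^1(N_C)$ is a quotient of $H^1(N_C(-1))$, so it vanishes and $\mathcal{H}$ is smooth at $C$ with tangent space $H^0(N_C)$. By Lemma~\ref{lem:normal}, inequality~\eqref{eq:bound} holds and $\rho$ is a submersion at $C$. Thus a general $\Gamma$ equals $\rho(C')$ for some $C'\in\mathcal{H}$. Let $R'$ be the homogeneous coordinate ring of $C'$. There is a surjection $R'/x_0R'\to S/I_\Gamma$, and for $\ell\gg 0$
\[
 \sum_{i=0}^{\ell}\dim(R'/x_0R')_i=\dim R'_\ell=\ell r+1-g(n,r).
\]
Comparing with~\eqref{eq:genus}, we see that the surjection is an isomorphism. So $R'$ is Cohen--Macaulay, the smooth curve $C'$ is projectively normal, and~\ref{it:section} holds.

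Finally, assume~\ref{it:section}, and let $R'$ be the homogeneous coordinate ring of such a curve. Then $R'/x_0R'=S/I_\Gamma$, and $x_0\colon\Spec R'\to\Aff^1$ is a smoothing of $X_\Gamma$. This gives~\ref{it:general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
If~\eqref{eq:bound} fails, then by Theorem~\ref{thm:main} and Lemma~\ref{lem:closed} the cone $X_\Gamma$ is non-smoothable for all $\Gamma$ in a non-empty Zariski open subset of $B$.

Let $n\geq 6$. Since $g(n,r)\geq r-n$, inequality~\eqref{eq:bound} implies $(r-n-2)(n-5)\leq 6$. In particular $r\leq n+8\leq\binom{n+1}{2}$, so Theorem~\ref{thm:known} applies and gives the stated list.

Let $n=5$. We have $g(5,r)\geq(r-5)+(r-15)$, so~\eqref{eq:bound} implies $r\leq 18$. For $r\leq 15$ the cone is smoothable by Theorem~\ref{thm:known}.

Let $n=4$. We have $g(4,r)\geq(r-4)+(r-10)+(r-20)$, so~\eqref{eq:bound} implies $r\leq 30$. For $r\leq 10$ the cone is smoothable by Theorem~\ref{thm:known}. For $r=11,12$ the pairs $(r,g(4,r))$ are $(11,8)$ and $(12,10)$, with Brill--Noether numbers $3$ and $0$. Larson~\cite{La} proved that a general Brill--Noether curve in $\PP^4$ has a general hyperplane section, equivalently $H^1(N_C(-1))=0$, unless its degree and genus are $(8,5)$, $(9,6)$ or $(10,7)$. Hence Condition~\ref{it:normal} holds in both cases.
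\end{proof}

\end{document}
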